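\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\fk}{\mathfrak k}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\End}{\mathcal{E}nd_0}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ts}{\medskip\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par}

\title{The Hitchin System as a Geodesic Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{}\label{hit}
Let $C$ be a curve of genus $g\geq 2$ with canonical bundle $K$, and let $\cM$
be the moduli space of stable rank two bundles on $C$ with a fixed determinant
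of degree one. It is a smooth Fano variety of dimension $n=3g-3$. A cotangent
vector at $E$ is a Higgs field $\Phi\in H^0(\End(E)\otimes K)$. The components
of the Hitchin map
$$
h:T^*\cM\longrightarrow B:=H^0(C,2K),\qquad \Phi\mapsto\det\Phi ,
$$
are $n$ independent functions in involution. The map extends to a proper one on
the moduli space of Higgs bundles. If $q\in B$ has simple zeros, the completed
fibre over $q$ is a torsor under the Prym variety $P_q$ of the spectral curve,
and the hamiltonian flows are translations on it (\cite{H1}, \cite{H2}).

Hitchin asked in \cite{H2} for a natural, concrete realization of his systems.
For $g=2$ and trivial determinant, van Geemen and Previato \cite{GP} found
explicit hamiltonians on $T^*\PP^3$. Gaw\c edzki and Tran-Ngoc-Bich \cite{GT}
identified them with Hitchin's and related them to the Neumann problem. For
$g=2$ and odd degree, $\cM$ is an intersection of two quadrics and the
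hamiltonians are again explicit (\cite{BE}; see also \cite{BHL}). In higher
genus there are complex parametrizations, of Schottky type \cite{Fe} and of
Tyurin type \cite{Kr}.

The hamiltonians are quadratic in the momenta, so the most natural mechanical
realization would be free motion on a closed Riemannian manifold. We show that
such a realization exists in every genus. The manifold is a product of
three-spheres.

\subsection{}\label{setup}
The construction can be stated without vector bundles. Let $\Sigma$ be a compact
connected Riemann surface with at least two boundary circles, whose double is
$C$, and let $\tau$ be the antiholomorphic involution of $C$. Such surfaces exist
for every $g$; a disc with $g$ holes is one. Choose a boundary circle $O$ and let
$\partial'$ be the union of the others. Cut $\Sigma$ into a disc $\Delta$ along
disjoint oriented arcs $b_0,\ldots,b_{g-1}$, where $b_0$ joins a point
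$x_0\in O$ to $\partial'$ and the other arcs have both ends on $\partial'$. The
signs $+$ and $-$ refer to the left and right sides of an arc.

Let $S^3$ be the group of unit quaternions and let
$\fk=\RR\qi+\RR\qj+\RR\qk$ be its Lie algebra, with the Euclidean form
$(\,,\,)$. Real and imaginary parts in $\fk\otimes\CC$ are taken with respect to
$\fk$. Put
$$
Q:=(S^3)^{g-1},\qquad T^*Q=\{(u,p)\in Q\times\fk^{\,g-1}\},
$$
with Liouville form $\sum(p_k,du_k\,u_k^{-1})$. Given $(u,p)$, we look for a
holomorphic one-form $\Phi$ on $\Delta$, with values in $\fk\otimes\CC$ and
continuous up to the boundary, such that, with $u_0:=\qj$,
\begin{equation}\label{bvp}
\begin{array}{ll}
\Phi_+=u_k\Phi_-u_k^{-1}&\mbox{on }b_k\quad(0\leq k\leq g-1),\\[2pt]
\Phi\in\fk&\mbox{along }\partial',\\[2pt]
\Phi\in\RR\qi+\sqrt{-1}\,(\RR\qj+\RR\qk)&\mbox{along }O,\\[2pt]
\im\int_{b_k}\Phi_+=p_k&(1\leq k\leq g-1).
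\end{array}
\end{equation}
In the second and third lines $\Phi$ is evaluated on tangent vectors to the
boundary.

Let $B_\RR\subset B$ be the space of quadratic differentials that are real for
$\tau$. Let $\cK\subset B_\RR^*$ be the set of linear forms that are positive on
every $q\neq0$ with $q\geq 0$ along $\partial'$. It is an open convex cone. It
contains the form $q\mapsto\int_{\partial'}w\,q$ for every positive vector field
$w$ on $\partial'$.

\subsection{Theorem.}\label{main}
The problem (\ref{bvp}) has a unique solution $\Phi=\Phi_{u,p}$, and
$(\Phi,\Phi)$ extends to an element of $B_\RR$. Put
$H_\mu(u,p):=\langle\mu,(\Phi,\Phi)\rangle$ for $\mu\in B_\RR^*$.
\begin{enumerate}
\item[(a)] The manifold $Q$ is a connected component of the real locus of a
real form of $\cM$, and the $H_\mu$ are the restrictions of Hitchin's
hamiltonians to $T^*Q$.
\item[(b)] For $\mu\in\cK$ the function $H_\mu$ defines a real algebraic
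Riemannian metric on $Q$. Its geodesic flow is completely integrable, with
$3g-3$ integrals quadratic in the momenta, and is linear on real tori in the
Prym varieties.
\end{enumerate}
Suppose moreover that $g\geq3$. Then for every $\mu\in\cK$ and every non-empty
connected open subset $U$ of $Q$:
\begin{enumerate}
\item[(c)] Every integral on $T^*U$ that is polynomial in the momenta is a
polynomial in the $H_\nu$, $\nu\in B_\RR^*$. In particular $U$ has no non-zero
Killing vector field.
\item[(d)] The Hamilton--Jacobi equation does not separate in any coordinate
system on $U$.
\item[(e)] The metric on $U$ determines the real curve $(C,\tau)$ and the point
$[\mu]\in\PP B^*$ up to isomorphism.
\end{enumerate}

\subsection{}
Thus the functions $|\Phi_{u,p}(x)|^2$, for $x\in\partial'$, Poisson commute,
and any average of them with a positive weight is a kinetic energy. For $g\geq3$
this gives a family of integrable metrics on $(S^3)^{g-1}$ with $6g-7$ moduli up
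to scale. The classical metrics with a full set of quadratic integrals either
admit a separation of variables, like Jacobi's ellipsoid, or have a continuous
symmetry, like Manakov's metrics on $SO(4)$. We know of no earlier example on a
closed manifold that has neither.

Real loci of moduli spaces of bundles are described through flat connections in
\cite{BHH} and \cite{Sc}. Baraglia and Schaposnik \cite{BS} showed that real loci
in the moduli space of Higgs bundles are real integrable systems. Real forms of
different types on different ovals occur in the analytic Langlands
correspondence (\cite{EFK}, \cite{GW}), and our boundary conditions are of that
kind. The compact form along $\partial'$ makes the hamiltonians definite. The
twisted split form along $O$ forces every bundle to be stable, so that the
configuration space is a closed manifold. Recovering a curve from the dual of the
Hitchin discriminant, as we do in (e), is an idea of Hwang and Ramanan \cite{HR}.

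Parts (a) and (b) are proved in \S\ref{real}. In \S\ref{tori} we study the
invariant tori, and in \S\ref{kill} we prove (c), (d) and (e). In \S\ref{groups}
we realize the Hitchin system of any simply connected simple group, which
includes the case of trivial determinant, as a reduction of a geodesic flow.

The results have two limitations. The curve must be a double, although doubles
are Zariski dense in the moduli space of curves. Also, the metric is given by the
linear problem (\ref{bvp}), and we do not obtain a closed formula for it.

\section{Real Higgs fields}\label{real}

\subsection{}
By the theorem of Narasimhan and Seshadri (\cite{NS}, \cite{AB}), $\cM$ is, as a
real analytic manifold, the space of flat $SU(2)$-bundles on $C-\{x_0\}$ with
monodromy $-1$ around $x_0$. We identify $SU(2)$ with $S^3$, so that
$\det X=(X,X)$ on $\fk\otimes\CC$. The adjoint bundle $\fk_E$ of such a flat
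bundle extends flatly over $x_0$, and $\End(E)=\fk_E\otimes\cO$. The tangent
space is
$$
T_E\cM=H^1(C,\fk_E)\stackrel{\cong}{\longrightarrow}H^1(C,\End(E)),\qquad
\alpha\mapsto\alpha^{0,1}.
$$
A Higgs field pairs with $\alpha$ by a constant multiple of
$\int_C(\Phi\wedge\alpha)$. The constant only rescales $h$; we fix it in
\ref{cot}.

Let $\eta$ be the flat line bundle on $C$ whose only transition function is $-1$
across $O$. Define an involution
$$
\sigma:\cM\longrightarrow\cM,\qquad V\mapsto\tau^*V\otimes\eta .
$$
Since $(\tau^*\alpha)^{0,1}=\tau^*\overline{\alpha^{0,1}}$, it is
antiholomorphic. So it defines a real form of the Fano variety $\cM$, and its
fixed locus $\cM^\sigma$ is a totally real submanifold of dimension $n$.

\subsection{}\label{glue}
For $u\in Q$ we glue the trivial bundles on $\Delta$ and $\tau\Delta$ by the
constant transition functions
$$
u_k\ \mbox{ across } b_k\mbox{ and }\tau b_k,\qquad
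1\ \mbox{ across }\partial',\qquad \qi\ \mbox{ across } O-\{x_0\}.
$$
The monodromy around an end of an arc on $\partial'$ is trivial. The monodromy
around $x_0$ is the commutator of $\qi$ and $u_0=\qj$, which is $-1$. We obtain a
real analytic map
$$
f:Q\longrightarrow\cM,\qquad u\mapsto E_u .
$$

\subsection{Proposition.}\label{comp}
The map $f$ is an isomorphism of $Q$ onto a connected component of $\cM^\sigma$.

\ts
Pulling back by $\tau$ exchanges the two discs. This replaces $\qi$ by
$\qi^{-1}=-\qi$ and leaves the other transition functions alone. Hence
$f(Q)\subset\cM^\sigma$.

There are loops based in $\Delta$ with holonomies $\qj,u_1,\ldots,u_{g-1}$ and
$\qi$. The first $g$ of them cross one arc each, and the last one crosses $O$ and
$\partial'$ once each. These holonomies, up to simultaneous conjugation, depend
smoothly on the point of $\cM$ near $f(Q)$. The centralizer of $\qi$ and $\qj$ in
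$S^3$ is $\{\pm1\}$. So $u\mapsto(\qi,\qj,u)$ is an injective immersion into the
space of conjugacy classes of irreducible tuples, and $f$ is an injective
immersion as well. As $Q$ is compact and connected and has the same dimension as
$\cM^\sigma$, the result follows.
\qed

\subsection{}
In the trivializations of \ref{glue}, a Higgs field on $E_u$ is a pair of
$\fk\otimes\CC$-valued forms, $\Phi_1$ on $\Delta$ and $\Phi_2$ on $\tau\Delta$.
They have the prescribed jumps along the arcs, they agree along $\partial'$, and
$\Phi_2=\qi\Phi_1\qi^{-1}$ along $O$. Conjugation by $\qi$ is an involution of
$\fk$. Therefore
$$
(\Phi_1,\Phi_2)\mapsto(\overline{\tau^*\Phi_2},\overline{\tau^*\Phi_1})
$$
is an antilinear involution of the space of Higgs fields. We call its fixed
points {\it real} Higgs fields. They form a real vector space of dimension $n$,
and their determinants lie in $B_\RR$.

A real Higgs field satisfies $\overline\Phi_1=\Phi_1$ along $\partial'$ and
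$\overline\Phi_1=\qi\Phi_1\qi^{-1}$ along $O$. Thus $\Phi_1$ satisfies the first
three conditions of (\ref{bvp}). Conversely, any solution of those conditions
extends to a real Higgs field, by Schwarz reflection in local flat
trivializations.

\subsection{Proposition.}\label{cot}
The real Higgs fields on $E_u$ are exactly the covectors in $T^*_{E_u}\cM$ that
are real on $T_uQ$. The covector $\Phi$ restricts to the one with
$p_k=\im\int_{b_k}\Phi_+$.

\ts
Take a tangent vector with $\dot u_ku_k^{-1}=\xi_k$ for $1\leq k\leq g-1$. To
first order it changes the gluing along the closed curve $b_k-\tau b_k$ by
$\xi_k$, written in the frame on the $+$ side. So its class
$\alpha\in H^1(C,\fk_E)$ is Poincar\'e dual, up to sign, to the twisted cycle
$\sum(b_k-\tau b_k)\otimes\xi_k$. For a real Higgs field this gives
$$
\int_C(\Phi\wedge\alpha)=\pm\sum_k\int_{b_k}(\Phi_+-\overline\Phi_+,\xi_k)
=\pm2\sqrt{-1}\,\sum_k\Big(\im\int_{b_k}\Phi_+\,,\,\xi_k\Big).
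$$
We normalize the pairing by dividing by $\pm2\sqrt{-1}$. Then real Higgs fields
are real on $T_uQ$, with the stated restriction. By Proposition \ref{comp},
$T_uQ$ spans $T_{E_u}\cM$ over $\CC$, so restriction is injective. It is
bijective because both spaces have dimension $n$.
\qed

\subsection{Proof of Theorem \ref{main} (a), (b).}\label{ab}
The unique solvability of (\ref{bvp}) and part (a) follow from Propositions
\ref{comp} and \ref{cot}.

Analytic coordinates on $Q$ extend to holomorphic coordinates on $\cM$. In the
associated canonical coordinates, $T^*Q$ is the set of real points of $T^*\cM$.
Hence restriction to $T^*Q$ preserves Poisson brackets, and a non-zero
holomorphic function cannot vanish on an open subset of $T^*Q$. By Hitchin's
theorem, the functions $H_\nu$, with $\nu$ in a basis of $B_\RR^*$, are thus in
involution and independent on a dense open set. For the same reason the points
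where $\det\Phi$ has simple zeros are dense in $T^*Q$.

A real Higgs field takes values in $\fk$ along $\partial'$, so there
$$
\det\Phi=|\Phi|^2\geq0 .
$$
If $\det\Phi=0$, then $\Phi$ vanishes along $\partial'$ and hence everywhere. So
for $\mu\in\cK$ the quadratic form $H_\mu$ is positive definite on every
cotangent space of $Q$. It is the restriction of an algebraic section of
$S^2T_\cM$, so it defines a real algebraic metric.

In particular $h:T^*Q\rightarrow B_\RR$ is proper. If $q$ has simple zeros, the
hamiltonian vector fields identify $B^*$ with the Lie algebra of $P_q$. Each
component of the real fibre over $q$ is then a compact orbit of $B_\RR^*$ acting
by translations. It is a torus, and the geodesic flow on it is translation in the
direction $\mu$.
\qed

\section{The invariant tori}\label{tori}

\subsection{}
In this section and the next we assume $g\geq3$, so that $2K$ is very ample. The
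differentials with a multiple zero form an irreducible hypersurface
$\cD\subset B$, the cone over the dual variety of the bicanonical curve
$C\subset\PP B^*$. For $q\notin\cD$ let $S_q$ be the spectral double cover and
put
$$
V_q:=H_1(P_q,\CC)=H_1(S_q,\CC)^- .
$$
These spaces form a symplectic local system on $B-\cD$. The projection onto the
Lie algebra,
$$
\pi_q:V_q\longrightarrow B^*,
$$
depends holomorphically on $q$ and has Lagrangian kernel.

An invariant torus in $T^*Q$ over $q$ is isomorphic to $B_\RR^*/\pi_q(L)$ for a
subgroup $L\subset H_1(P_q,\ZZ)$ of rank $n$. The map $h$ is a proper submersion
over $B_\RR-\cD$. So the torus persists, with $L$ locally constant, as $q$ moves
in a small ball of $B_\RR$.

\subsection{Lemma.}\label{mono}
The monodromy group of $V$ is Zariski dense in $Sp(V_q)$. A meridian of $\cD$
acts non-trivially.

\ts
(The integral monodromy is determined in \cite{Ba}; the following argument is
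enough here.) As $\cD$ is an irreducible hypersurface in a vector space,
$\pi_1(B-\cD)$ is generated by meridians, and these are all conjugate. A general
element of $\cD$ has one double zero and otherwise simple zeros. Hence a meridian
acts by the Picard--Lefschetz transvection in an anti-invariant vanishing cycle,
and the vanishing cycles form one orbit up to sign.

The loop $e^{\sqrt{-1}\theta}q$, $0\leq\theta\leq2\pi$, acts as $-1$. So the
meridians act non-trivially and there is no non-zero invariant vector. A vector
orthogonal to all vanishing cycles is invariant, so these cycles span $V_q$. A
group generated by the symplectic transvections in a spanning set that is one
orbit up to sign is Zariski dense in the symplectic group (\cite{De}, 4.4).
\qed

\subsection{Proposition.}\label{nonres}
Let $0\neq\mu\in B_\RR^*$. A smooth function on $T^*Q$ that Poisson commutes with
$H_\mu$ commutes with every $H_\nu$.

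\ts
It suffices to show that the tori on which the flow of $H_\mu$ has dense orbits
fill a dense subset of $T^*Q$. Suppose they do not. Then for all $q$ in some
ball, $\mu$ lies in a hyperplane spanned by vectors of $\pi_q(L)$. There are
countably many such conditions, and each is analytic. So there are independent
$\ell_1,\ldots,\ell_{n-1}\in L$ with
$$
\mu\wedge\pi_q(\ell_1)\wedge\ldots\wedge\pi_q(\ell_{n-1})=0
$$
on the whole ball. The left side is holomorphic in $q$, so the identity survives
analytic continuation in $B-\cD$. Fixing $q$ and using Lemma \ref{mono}, we get
$$
\mu\wedge\pi_q(A\ell_1)\wedge\ldots\wedge\pi_q(A\ell_{n-1})=0
\qquad\mbox{for all }A\in Sp(V_q).
$$
The stabilizer of the Lagrangian subspace $\ker\pi_q$ maps onto $GL(B^*)$, and
the $\pi_q(\ell_i)$ are linearly independent over $\CC$. Hence $\mu$ lies in
every hyperplane of $B^*$, which contradicts $\mu\neq0$.
\qed

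\subsection{}
A bundle is {\it very stable} if it has no non-zero nilpotent Higgs field. These
bundles form a dense Zariski open subset of $\cM$ (\cite{La}), so they are dense
in $Q$ too. For such an $E$ the homogeneous map $h_E:T_E^*\cM\rightarrow B$
vanishes only at the origin. It is therefore finite and surjective.

\subsection{Lemma.}\label{crit}
Let $E$ be very stable. The points of $T^*_E\cM$ at which
$h:T^*\cM\rightarrow B$ is not a submersion form a set of dimension at most
$n-2$.

\ts
The tangent space of $T^*\cM$ at $(E,\Phi)$ is the first hypercohomology group
of the complex
$$
[\Phi,\cdot\,]:\End(E)\longrightarrow\End(E)\otimes K ,
$$
and $dh$ is induced by $2(\Phi,\cdot\,):\End(E)\otimes K\rightarrow K^2$. Suppose
that $\Phi$ vanishes nowhere. Then this map identifies the cokernel of
$[\Phi,\cdot\,]$ with $K^2$. The obstruction to the surjectivity of $dh$ lies in
$H^2(C,\ker[\Phi,\cdot\,])=0$. So the critical points lie in the union of the
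linear spaces
$$
W_x:=\{\Phi:\;\Phi(x)=0\},\qquad x\in C .
$$
By Serre duality, $W_x$ has codimension $3-\dim H^0(\End(E)(x))$.

We claim that no non-zero $A\in H^0(\End(E)(x))$ has constant determinant. If
$\det A=0$, multiplying $A$ by a one-form that vanishes at $x$ gives a nilpotent
Higgs field. If $\det A$ is a non-zero constant, the two eigenbundles $L_\pm$
satisfy $E(-x)\subset L_+\oplus L_-\subset E$. The sheaf $E/(L_+\oplus L_-)$ is a
quotient of the line bundle $E/L_+$, so it has length at most one. As
$\deg E=1$, one of the eigenbundles, say $L_+$, has degree $\geq0$. Then
$\mathcal{H}om(E/L_+,L_+\otimes K)$ has degree at least $2g-3\geq g$. It has a
non-zero section, which is again a nilpotent Higgs field. This proves the claim.

Now $\det A\in H^0(\cO(2x))$. For all but finitely many $x$ this space consists
of constants, so $W_x$ has codimension three. For the remaining $x$ it has
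dimension two, and the constancy of $\det A$ is a single quadratic condition on
$A$. The claim then gives $\dim H^0(\End(E)(x))\leq1$, so $W_x$ has codimension
at least two.
\qed

\section{Killing tensors}\label{kill}

\subsection{}\label{ext}
We fix $\mu\in\cK$. A Killing tensor is an integral of the geodesic flow that is
a homogeneous polynomial in the momenta. Killing tensors of a given degree
correspond to the parallel sections of a linear connection built from the metric
(\cite{BC}). In our case that connection is analytic, and $Q$ is simply
connected. Hence a Killing tensor on a connected open subset is analytic and
extends to all of $Q$ (\cite{KN}, II.10).

\subsection{Proof of Theorem \ref{main} (c).}
Let $F$ be a Killing tensor on $Q$. By Proposition \ref{nonres} it commutes with
all the $H_\nu$. Choose a very stable point of $Q$ and a small complex ball
$W\subset\cM$ around it, consisting of very stable bundles, over which $F$
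extends holomorphically. The extension still commutes with Hitchin's
hamiltonians.

The map $T^*W\rightarrow W\times B$ is a finite branched covering. Let
$$
R(E,q,T):=\prod_{\Phi\in h_E^{-1}(q)}\big(T-F(E,\Phi)\big)
$$
be the characteristic polynomial of $F$, the points being counted with
multiplicity. Its coefficients are holomorphic and homogeneous in $q$, so they
are polynomials in $q$. Where the covering is unramified, the fibres of $h$ are
local graphs over $W$. Their tangent spaces are spanned by the hamiltonian vector
fields, so $F$ is constant on each graph. Therefore $R$ does not depend on $E$.

It follows that $R_0(h,F)=0$ on $T^*W$ for some monic irreducible factor $R_0$ of
$R$. Let $B'$ be the normalization of the hypersurface $R_0=0$ in $B\times\CC$.
Then $h$ factors as
$$
T^*W\longrightarrow B'\longrightarrow B ,
$$
and each $T_E^*\cM\rightarrow B'$ is finite and surjective.

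Suppose that $R_0$ has degree greater than one in $T$. Since $B$ is smooth and
simply connected, purity of the branch locus shows that $B'\rightarrow B$
ramifies along a divisor. At a general point of that divisor $B'$ is smooth and
the differential of $B'\rightarrow B$ is not surjective. So $h$ fails to be a
submersion on a subset of $T_E^*\cM$ of dimension $n-1$. This contradicts Lemma
\ref{crit}. Hence $R_0$ has degree one, and $F$ is a polynomial in $h$ over $W$.
By analyticity the same holds on all of $T^*Q$.
\qed

\subsection{Proof of Theorem \ref{main} (d).}
For a Riemannian metric without local Killing vector fields, a separable
coordinate system is orthogonal, of St\"ackel type. There are then $n$ linearly
independent quadratic Killing tensors that are diagonal in these coordinates
(\cite{Be}). By (c) they would span the space of the $H_\nu$.

Take a very stable point $E$ of the chart. Since $h_E$ is surjective,
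$\nu\mapsto H_\nu|_{T^*_E\cM}$ is injective on $B^*$. It would therefore identify
$B^*$ with the space of all diagonal quadratic forms. The diagonal forms of rank
at most three lie in finitely many three-dimensional subspaces. On the other
hand, the point $x$ of the bicanonical curve corresponds to the form
$\Phi\mapsto\det\Phi(x)$, which has rank at most three. This curve is irreducible
and spans $\PP B^*$. Hence $3g-3\leq3$, contrary to $g\geq3$.
\qed

\subsection{Proof of Theorem \ref{main} (e).}
Suppose that $U$ is isometric to an open subset of a manifold $Q'$ constructed
from other data, which we mark with primes. Both manifolds are analytic, complete
and simply connected, so the isometry extends to one of $Q$ with $Q'$
(\cite{KN}, VI.6). By (c) it identifies the spaces $B_\RR^*$ and $B_\RR'^*$ of
quadratic Killing tensors, and it takes $\mu$ to $\mu'$. Under the resulting
identification $B=B'$, the two Hitchin maps and the two actions of $B_\RR^*$
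agree. So corresponding tori have the same period lattices:
$$
\pi_q(L)=\pi'_q(L')\qquad\mbox{for $q$ in a small ball of }B_\RR-(\cD\cup\cD').
$$

Continue the functions $q\mapsto\pi_q(\ell)$, $\ell\in L$, along all loops in
$B-(\cD\cup\cD')$, and let $\mathcal V$ be the linear span of the germs obtained.
The fundamental group of this complement maps onto that of $B-\cD$. By Lemma
\ref{mono} it acts irreducibly on $V_q$. The equivariant map that sends
$v\in V_q$ to the germ of $\pi(v)$ is non-zero, so it is an isomorphism onto
$\mathcal V$. In the same way $V'_q\cong\mathcal V$.

A meridian of $\cD$ acts non-trivially on $V_q$. If $\cD\neq\cD'$, it would act
trivially on $V_q'$. Hence $\cD=\cD'$. By biduality the two bicanonical curves in
$\PP B^*$ coincide, together with their real structures.
\qed

\section{Other groups}\label{groups}

\subsection{}
Let $G$ be a simply connected simple complex group of dimension $d$ and rank $l$,
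and let $G_c$ be a compact form. We now write $\fk$ for the Lie algebra of $G_c$.
Let $I_1,\ldots,I_l$ be homogeneous generators of the invariant polynomials, real
on $\fk$ and of degrees $d_i$, with $I_1(X)=(X,X)$. Let $\Sigma$ be any compact
bordered Riemann surface whose double $C$ has genus $g\geq2$. Cut it into a disc
$\Delta$ along arcs $b_1,\ldots,b_g$, and choose $x_0\in\partial\Sigma$ away from
the arcs.

For $u\in G_c^{\,g}$ we glue as in \ref{glue}, with $u_k$ across $b_k$ and
$\tau b_k$, and with $1$ across all of $\partial\Sigma$. This gives a flat
$G$-bundle $E_u$ with a frame at $x_0$. Its holomorphic automorphisms are
parallel, so only the identity preserves the frame. Thus $E_u$ is a point of the
smooth irreducible moduli space $\cN$ of framed bundles without automorphisms,
which has dimension $gd$. The cotangent space there is
$H^0(\operatorname{ad}E_u\otimes K(x_0))$, and there is a Hitchin map
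$$
h=(I_1(\Phi),\ldots,I_l(\Phi)):T^*\cN\longrightarrow
\bigoplus_iH^0\big(K^{d_i}(d_ix_0)\big).
$$
We use three known facts. The components of $h$ Poisson commute (\cite{BD},
\S2; see also \cite{Ma} for $GL_r$). The nilpotent cone for bundles with a full
flag at $x_0$ has dimension $(g-1)d+(d-l)/2$ (\cite{BKV}). Finally, there are
$(d-l)/2$ commuting polynomials on $\fk$ that are independent on a general orbit
(\cite{MF}).

\subsection{Theorem.}
There are real analytic metrics on $G_c^{\,g}$, invariant under simultaneous
conjugation, whose geodesic flows are completely integrable with integrals
polynomial in the momenta. Over the tuples whose centralizer is the centre, the
reduction at zero momentum is a real form of the Hitchin system of $C$ for the
group $G$.

\ts
Call a Higgs field real if $\Phi_2=\overline{\tau^*\Phi_1}$. Such a field is
$\fk$-valued along $\partial\Sigma-\{x_0\}$. As in Proposition \ref{cot}, it
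defines the covector on $G_c^{\,g}$ with $p_k=\im\int_{b_k}\Phi_+$. Integrating
the closed form $\im\Phi$ around $\partial\Delta$, indented at $x_0$, gives
\begin{equation}\label{res}
\pi\operatorname{Res}_{x_0}\Phi=\pm\sum_k\big(p_k-\operatorname{Ad}(u_k^{-1})p_k\big).
\end{equation}
So the residue is, up to a constant, the moment map of conjugation.

Suppose that $p=0$. By (\ref{res}), $\Phi$ has no pole. A primitive $\psi$ of
$\im\Phi$ on $\Delta$ takes the same constant value on all the pieces of
$\partial\Sigma$, and we choose this value to be zero. The jump
$\psi_+-\operatorname{Ad}(u_k)\psi_-$ is constant along $b_k$ and vanishes at its
ends. Hence $\psi$ is a harmonic section of a flat orthogonal bundle on $\Sigma$
that vanishes on the boundary. By the maximum principle $\psi=0$, so $\Phi=0$.
Counting dimensions, the real Higgs fields map isomorphically onto
$T_u^*G_c^{\,g}$. Thus $G_c^{\,g}\rightarrow\cN$ is a totally real immersion of
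maximal dimension. As in \ref{ab}, involution and independence pass from
$T^*\cN$ to $T^*G_c^{\,g}$.

Let $w$ be a non-negative vector field on $\partial\Sigma$ that vanishes near
$x_0$ and is not identically zero. Then
$$
H:=\int_{\partial\Sigma}w\,(\Phi,\Phi)
$$
is a component of $h$. It is positive definite, because a non-zero Higgs field
cannot vanish along an arc. It defines the metric.

It remains to count integrals. The residue of a field in $h^{-1}(0)$ lies in the
nilradical of some Borel subalgebra. Adding the $d$ parameters of the frame to the
dimension of the nilpotent cone, we get $\dim h^{-1}(0)\leq gd+(d-l)/2$. So $h$
has at least $gd-(d-l)/2$ independent components. They are invariant under change
of frame, so they commute with all functions of the residue. Since
$\sum d_i=(d+l)/2$, the target of $h$ has dimension exactly $gd-(d-l)/2$. Thus
$h$ is dominant, and the residue of a general field lies on a general orbit.
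Changing the frame moves the residue over that orbit and does not change $h$.
Adjoining the $(d-l)/2$ commuting polynomials in the residue therefore gives $gd$
independent integrals in involution.

By (\ref{res}), the covectors of momentum zero are the holomorphic real Higgs
fields, and on these $h$ is Hitchin's map. This proves the last assertion.
\qed

\subsection{Remark.}
For $G_c=SU(2)$ and $g=2$, the irreducible pairs up to conjugation form an open
subset of a real form of $\PP^3$. By \cite{GT}, a linear combination of the
hamiltonians of van Geemen and Previato is thus a Riemannian kinetic energy on
that set.

\begin{thebibliography}{BHH}

\bibitem[AB]{AB} M.F. Atiyah and R. Bott, The Yang--Mills equations over Riemann
surfaces, {\it Phil. Trans. Roy. Soc. London A} {\bf 308} (1983), 523-615.

\bibitem[Ba]{Ba} D. Baraglia, Monodromy of the $SL(n)$ and $GL(n)$ Hitchin
fibrations, {\it Math. Ann.} {\bf 370} (2018).

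\bibitem[BKV]{BKV} D. Baraglia, M. Kamgarpour and R. Varma, Complete
integrability of the parahoric Hitchin system, {\it Int. Math. Res. Not.} (2019).

\bibitem[BS]{BS} D. Baraglia and L.P. Schaposnik, Higgs bundles and
$(A,B,A)$-branes, {\it Comm. Math. Phys.} {\bf 331} (2014), 1271-1300.

\bibitem[BE]{BE} A. Beauville, A. Etesse, A. H\"oring, J. Liu and C. Voisin,
Symmetric tensors on the intersection of two quadrics and Lagrangian fibration,
arXiv:2304.10919.

\bibitem[BD]{BD} A. Beilinson and V. Drinfeld, {\it Quantization of Hitchin's
integrable system and Hecke eigensheaves}, preprint.

\bibitem[BHL]{BHL} V. Benedetti, A. H\"oring and J. Liu, Intersection of two
quadrics: modular interpretation and Hitchin morphism, arXiv:2506.04707.

\bibitem[Be]{Be} S. Benenti, Intrinsic characterization of the variable
separation in the Hamilton--Jacobi equation, {\it J. Math. Phys.} {\bf 38}
(1997), 6578-6602.

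\bibitem[BHH]{BHH} I. Biswas, J. Huisman and J. Hurtubise, The moduli space of
stable vector bundles over a real algebraic curve, {\it Math. Ann.} {\bf 347}
(2010), 201-233.

\bibitem[BC]{BC} T. Branson, A. \v Cap, M. Eastwood and A.R. Gover, Prolongations
of geometric overdetermined systems, {\it Internat. J. Math.} {\bf 17} (2006),
641-664.

\bibitem[De]{De} P. Deligne, La conjecture de Weil II, {\it Publ. Math. IHES}
{\bf 52} (1980), 137-252.

\bibitem[EFK]{EFK} P. Etingof, E. Frenkel and D. Kazhdan, A general framework and
examples of the analytic Langlands correspondence, {\it Pure Appl. Math. Q.}
{\bf 20} (2024).

\bibitem[Fe]{Fe} G. Felder, The KZB equations on Riemann surfaces, in
{\it Sym\'etries quantiques (Les Houches, 1995)}, North-Holland, 1998.

\bibitem[GW]{GW} D. Gaiotto and E. Witten, Gauge theory and the analytic form of
the geometric Langlands program, {\it Ann. Henri Poincar\'e} {\bf 25} (2024).

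\bibitem[GT]{GT} K. Gaw\c edzki and P. Tran-Ngoc-Bich, Self-duality of the $SL_2$
Hitchin integrable system at genus 2, {\it Comm. Math. Phys.} {\bf 196} (1998),
641-670.

\bibitem[GP]{GP} B. van Geemen and E. Previato, On the Hitchin system,
{\it Duke Math. J.} {\bf 85} (1996), 659-683.

\bibitem[H1]{H1} N.J. Hitchin, The self-duality equations on a Riemann surface,
{\it Proc. London Math. Soc.} {\bf 55} (1987), 59-126.

\bibitem[H2]{H2} N.J. Hitchin, Stable bundles and integrable systems,
{\it Duke Math. J.} {\bf 54} (1987), 91-114.

\bibitem[HR]{HR} J.-M. Hwang and S. Ramanan, Hecke curves and Hitchin
discriminant, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 37} (2004), 801-817.

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, {\it Foundations of Differential
Geometry I}, Wiley, 1963.

\bibitem[Kr]{Kr} I. Krichever, Vector bundles and Lax equations on algebraic
curves, {\it Comm. Math. Phys.} {\bf 229} (2002), 229-269.

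\bibitem[La]{La} G. Laumon, Un analogue global du c\^one nilpotent,
{\it Duke Math. J.} {\bf 57} (1988), 647-671.

\bibitem[Ma]{Ma} E. Markman, Spectral curves and integrable systems,
{\it Compositio Math.} {\bf 93} (1994), 255-290.

\bibitem[MF]{MF} A.S. Mishchenko and A.T. Fomenko, Euler equations on
finite-dimensional Lie groups, {\it Math. USSR Izv.} {\bf 12} (1978), 371-389.

\bibitem[NS]{NS} M.S. Narasimhan and C.S. Seshadri, Stable and unitary vector
bundles on a compact Riemann surface, {\it Ann. of Math.} {\bf 82} (1965),
540-567.

\bibitem[Sc]{Sc} F. Schaffhauser, Real points of coarse moduli schemes of vector
bundles on a real algebraic curve, {\it J. Symplectic Geom.} {\bf 10} (2012),
503-534.

\end{thebibliography}
\end{document}
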